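\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ds}{\partial_\sigma}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\re}{Re}

\title[Collision of almost parallel vortex filaments]{A short proof of the collision of\\ almost parallel vortex filaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Banica, Faou and Miot on the collision of two almost parallel vortex filaments with opposite circulations. After an explicit additive correction of the self-similar solution, the only property of the Schr\"odinger group that is needed is its unitarity. The proof requires no further restriction on the slope of the profile, and it improves the bound on the remainder from $\sqrt t/4$ to $O(t)$. In a second part we remove the point source that the corner of the profile leaves in the equation, and we treat configurations with polygonal symmetry.
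\end{abstract}

\maketitle

\section{Introduction}

In the model of Klein, Majda and Damodaran \cite{KMD} and Zakharov \cite{Z}, a family of $N$ almost parallel vortex filaments is described by curves $\sigma\mapsto(\Psi_j(t,\sigma),\sigma)\in\mathbb C\times\R$ with circulations $\Gamma_j$. For unit core parameters they evolve by
\begin{equation}\label{KMD}
i\partial_t \Psi_j+\Gamma_j \ds^2\Psi_j+\sum_{k\neq j} \Gamma_k \frac{\Psi_j-\Psi_k}{|\Psi_j-\Psi_k|^2}=0,\quad 1\leq j\leq N.
\end{equation}
They are called parallel at infinity if each $\Psi_j(t,\sigma)$ has a limit as $|\sigma|\to\infty$.

Well-posedness near straight filaments was studied by Kenig, Ponce and Vega \cite{KPV} and by Banica and Miot \cite{BM}, and Jerrard and Smets \cite{JS} derived the system from the Gross--Pitaevskii equation. Collisions for the anti-parallel pair and for rotating polygons were constructed by Banica, Faou and Miot \cite{BFM}. The purpose of this paper is to give a simpler proof of their main result, \cite[Theorem 1.2]{BFM}, of which we know no other proof.

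\subsection{The anti-parallel pair of filaments}
Let $N=2$, $\Gamma_1=-\Gamma_2$ and $\Psi_2=-\overline{\Psi}_1$. Up to a rescaling, \eqref{KMD} becomes
\begin{equation}\label{eq}
L\Psi_1=\frac1{\re\Psi_1},\qquad L=i\partial_t+\ds^2 .
\end{equation}
The straight pair corresponds to $\Psi_1=1-it$, and a collision is a zero of $\re\Psi_1$. Since $\overline{\Psi}_1(-t,\sigma)$ is also a solution, one may place the collision at $t=0$ and work with $t>0$.

The main result is a statement about the following self-similar profile, which we quote in the normalization of \cite[Theorem 1.1]{BFM}.

\begin{theorem}[{\cite[Theorem 3.1]{BFM0}}]\label{thm:profile}
There is $K>1$ such that for each $\alpha>K$ there is a unique even function $v\in C^1(\R)$ with $v(0)=1$, $v'(0)=0$ and
\begin{equation}\label{v}
\|v-1\|_{L^\infty}+\||x|^{-1}v'\|_{L^\infty}\le\frac\alpha4,\qquad v'=\frac{ix}2v-\frac{x}{\re u},
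\end{equation}
where
\begin{equation}\label{u}
u(x)=1+|x|\Big(\alpha+\int_{|x|}^\infty\frac{v(z)-1}{z^2}\,dz\Big).
\end{equation}
The function $u$ is Lipschitz, and $u-xu'=v$.
\end{theorem}

The function $H(t,\sigma)=\sqrt t\,u(\sigma/\sqrt t)$ solves \eqref{eq} for $\sigma\neq0$, but it grows linearly at infinity. Fix a smooth $\varphi:\R_+\to[0,1]$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$, and set
$$\psi(\tau)=\tau\varphi(\tau),\qquad \theta(\sigma)=\frac1{1+\psi(\alpha|\sigma|)}.$$
Following \cite{BFM}, we look for
\begin{equation}\label{ansatz}
\Psi_1(t,\sigma)=-it+r(t,\sigma)+\theta(\sigma)H(t,\sigma).
\end{equation}
For $\sigma\ne0$, equation \eqref{eq} then reads
\begin{equation}\label{eqr}
Lr=\frac1{\re(r+\theta H)}-1-\frac\theta{\re H}-2\theta'\ds H-\theta''H.
\end{equation}
The solutions constructed in \cite[\S2]{BFM} are those for which \eqref{eqr} holds on the whole line, and we use the word in the same sense. As $\theta=1$ near $0$, this is equivalent to
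\begin{equation}\label{sense}
L(\Psi_1-H)=\frac1{\re\Psi_1}-\frac1{\re H}\quad\text{in }\mathcal D'((0,t_0)\times\R).
\end{equation}

\begin{theorem}\label{thm:main}
Let $\alpha>K$. There are $t_0\in(0,1)$ and $r\in C([0,t_0],H^1(\R))$ such that \eqref{ansatz} solves \eqref{eq} in the sense of \eqref{sense}, and such that for $0<t\le t_0$
\begin{equation}\label{rbound}
\|r(t)\|_{L^\infty(\R)}\le Ct<\frac{\sqrt t}4
\end{equation}
and
\begin{equation}\label{lower}
\re\Psi_1(t,\sigma)\ge
\begin{cases}\frac14(\sqrt t+\alpha|\sigma|)&\text{if }\alpha|\sigma|\le\frac12,\\[1mm]
\frac1{32}&\text{if }\alpha|\sigma|\ge\frac12.\end{cases}
\end{equation}
Furthermore $\Psi_1(0,0)=0$, and $\Psi_1(t,\sigma)\to1-it$ as $\sigma\to\pm\infty$. Thus the filaments $\Psi_1$ and $-\overline\Psi_1$ are parallel at infinity, are disjoint for $t>0$, and meet at $(t,\sigma)=(0,0)$.
\end{theorem}

This is \cite[Theorem 1.2]{BFM}, which is stated there for $\alpha$ above a second threshold $K_0\ge K$ and with the bound $\sqrt t/4$.

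The difficulty is that near $H$ the nonlinearity has Lipschitz constant $1/t$, which is not integrable. In \cite{BFM} this is overcome by extracting a factor $\alpha^{-1/2}$ from dispersion. That argument uses Strichartz estimates, a commutator formula for a local $L^\infty$ norm, and seventeen bounds on the terms of \eqref{eqr}. We use instead the identity
$$\int_0^t\frac1s\,s^\beta\,ds=\frac{t^\beta}\beta,$$
by which $1/t$ is harmless on functions vanishing to order $\beta>1$. It is then enough to find a good approximate solution. We obtain one by correcting $H$ \emph{additively}, so that the error contains no derivative of $H$. The leading part of this error is real. It is therefore cancelled by a purely imaginary term, which the nonlinearity does not see.

Refining an ansatz until its error absorbs a singular coefficient is a familiar principle in blow-up constructions, see Bourgain and Wang \cite{BW} and Cazenave, Han and Martel \cite{CHM}. Contracting in $L^2$ on a bounded subset of $H^1$ is a device of Kato \cite{K}.

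\begin{remark}
The profile $u$ has a corner at $0$, as noted in \cite{BFM0}, so that
\begin{equation}\label{dirac}
LH=\frac1{\re H}+2u'(0^+)\,\delta_{\sigma=0}.
\end{equation}
By \eqref{sense} the same point source is present for $\Psi_1$, both here and in \cite{BFM}. It is missing from the Duhamel formula of \cite[Remark 1.3]{BFM}.
\end{remark}

Our next result shows that this source is forced by the bound $\sqrt t/4$, and that it disappears if the constant $1/4$ is given up.

\begin{theorem}\label{thm:line}
There is $K_1\ge K$ such that the following holds for $\alpha>K_1$.

\textup{(i)} No function \eqref{ansatz} with $|r|\le\sqrt t/4$ for small $t$ satisfies \eqref{eq} in $\mathcal D'((0,t_0)\times\R)$.

\textup{(ii)} If \eqref{rbound} is relaxed to $\|r(t)\|_{L^\infty}\le C\sqrt t$, then Theorem \ref{thm:main} holds with \eqref{sense} replaced by \eqref{eq} itself, in $\mathcal D'((0,t_0)\times\R)$.
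\end{theorem}

\subsection{Filaments with polygonal symmetry}
Take now $N$ filaments $\Psi_j=e^{2\pi i(j-1)/N}\Psi_1$ of circulation $1$, and possibly a straight central filament of circulation $\Gamma_0$. With $\omega=\frac{N-1}2+\Gamma_0$, the system becomes
\begin{equation}\label{eqpol}
L\Psi_1=-\omega/\overline{\Psi}_1.
\end{equation}
Here $H$ denotes the self-similar function of \cite[Theorem 1.5]{BFM}. Its profile is defined, for large $\alpha$, as in Theorem \ref{thm:profile} with $-\omega/\overline u$ in place of $1/\re u$. The same framework gives a short proof of \cite[Theorem 1.6]{BFM}, which we state for the polygon of unit radius.

\begin{theorem}\label{thm:pol}
Let $\omega\in\R$ and let $\alpha$ be large enough in terms of $\omega$. There are $t_0\in(0,1)$ and $r\in C([0,t_0],H^1(\R))$, with $\|r(t)\|_{L^\infty}\le Ct^{3/4}$, such that $\Psi_1=e^{i\omega t}(r+\theta H)$ solves \eqref{eqpol} for $\sigma\neq0$. The lower bounds \eqref{lower} hold for $|\Psi_1|$, we have $\Psi_1(0,0)=0$, and $\Psi_1\to e^{i\omega t}$ as $\sigma\to\pm\infty$.
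\end{theorem}

Again the equation for $r$ holds on the whole line. Other polygons are obtained by a rotation and the scaling $\rho\Psi_1(t/\rho^2,\sigma/\rho)$, which changes the angular velocity to $\omega/\rho^2$.

\medskip

The paper is organized as follows. Section \ref{sec:main} proves Theorem \ref{thm:main}, up to one elementary lemma that is checked in Section \ref{sec:est}. Section \ref{sec:ext} proves Theorems \ref{thm:line} and \ref{thm:pol}, and is not needed for Theorem \ref{thm:main}.

\medskip

\textbf{Notation.} Constants $c$ are absolute. Constants $C$ may depend on $\alpha$, $\varphi$ and $\omega$, but not on $t$ or $t_0$. We write
$$J=\Big[-\frac1\alpha,\frac1\alpha\Big],\qquad [w]_\beta=\sup_{0<t\le t_0}t^{-\beta}\|w(t)\|_{L^2(\R)}.$$

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{The fixed point framework}
Let $f=\alpha|\sigma|\theta$ be the prescribed value of $\Psi_1$ at $t=0$, and set
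$$g=f-\alpha|\sigma|,\qquad \chi=\varphi(\alpha|\sigma|)=\frac1f-\frac1{\alpha|\sigma|},\qquad h=g''-\chi .$$
The functions $g,\chi,h$ are real and smooth, and vanish on $J$. For $\alpha|\sigma|\ge2$ we have $f=1-(1+\alpha|\sigma|)^{-1}$ and $1+h=f''$. Hence $g'$ is bounded and $1+h\in H^3(\R)$. With $D=H-\alpha|\sigma|$, our approximate solution and its real part are
$$U=H+g+ith=f+D+ith,\qquad P=\re U=\re H+g.$$
Since $L(U-H)=\chi+ith''$, the function $\Psi_1=U+w$ satisfies \eqref{sense} if and only if $Lw=N(w)+R$, where
$$N(w)=\frac1{P+\re w}-\frac1P,\qquad R=\frac1P-\frac1{\re H}-\chi-ith''.$$

\begin{lemma}\label{lem}
There is $C_1>0$ such that, for all small $t_0$ and $0<t\le t_0$,
\begin{gather}
|D|\le\frac{Ct}{|\sigma|},\qquad|\ds D|\le\frac{C\sqrt t}{|\sigma|},\label{D}\\
P\ge\sqrt t+\tfrac34\alpha|\sigma|\ \text{ on }J,\qquad P\ge\tfrac14\ \text{ on }\R\setminus J,\label{P}\\
|\ds P|\le C_1,\qquad [R]_1\le C_1,\qquad[\ds R]_{1/2}\le C_1.\label{R}
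\end{gather}
\end{lemma}

The lemma is proved in Section \ref{sec:est}. We seek a fixed point of
$$A(w)=\I\big(N(w)+R\big),\qquad \I F(t)=-i\int_0^te^{i(t-s)\ds^2}F(s)\,ds.$$
The operator $\I$ commutes with $\ds$. By unitarity it maps $L^1((0,t_0),H^1)$ into $C([0,t_0],H^1)$, and
\begin{equation}\label{duh}
[\I F]_\beta\le\frac1\beta\,[F]_{\beta-1},\qquad\beta>0.
\end{equation}
We work in sets of the form
$$B_\beta(M_0,M_1)=\big\{w\in C([0,t_0],L^2):\ [w]_\beta\le M_0,\ [\ds w]_{\beta-1/2}\le M_1\big\}.$$
They are complete for the distance $[w-\tilde w]_\beta$, because $L^2$ bounds on derivatives pass to $L^2$ limits. By the inequality $\|w\|_{L^\infty}^2\le\|w\|_{L^2}\|\ds w\|_{L^2}$, their elements satisfy
\begin{equation}\label{sup}
\|w(t)\|_{L^\infty}\le\sqrt{M_0M_1}\;t^{\beta-1/4}.
\end{equation}

Finally, suppose that $|w|,|\tilde w|\le P/10$. We have
$$\ds N(w)=-\frac{\re\ds w}{(P+\re w)^2}+\Big(\frac1{P^2}-\frac1{(P+\re w)^2}\Big)\ds P.$$
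Since $(10/9)^2<5/4$ and $2(10/9)^3<3$, the mean value theorem gives
\begin{equation}\label{N}
|N(w)-N(\tilde w)|\le\frac54\,\frac{|w-\tilde w|}{P^2},\qquad
|\ds N(w)|\le\frac54\,\frac{|\ds w|}{P^2}+\frac{3|\ds P|\,|w|}{P^3}.
\end{equation}

\subsection{End of the proof of Theorem \ref{thm:main}}\label{sub:end}
Let $B=B_2(M_0,M_1)$, with $M_0=2C_1$ and $M_1=4C_1(3M_0+1)$. By \eqref{P} and \eqref{sup} we can choose $t_0$ so small that $P\ge\sqrt t$ and $|w|\le\sqrt t/10$ for all $w\in B$. Then \eqref{N} applies on $B$, and we combine it with \eqref{R} and \eqref{duh}.

\medskip

\textbullet\ \textbf{Stability.} For $w\in B$,
\begin{align*}
[A(w)]_2&\le\frac12\Big(\frac54M_0+C_1\Big)\le M_0,\\
[\ds A(w)]_{3/2}&\le\frac23\Big(\frac54M_1+3C_1M_0+C_1\Big)=M_1.
\end{align*}

\textbullet\ \textbf{Contraction.} For $w,\tilde w\in B$,
$$[A(w)-A(\tilde w)]_2\le\frac58\,[w-\tilde w]_2.$$

\textbullet\ \textbf{Conclusion.} The map $A$ has a fixed point $w\in B$. The same bounds show that $N(w)+R\in L^1((0,t_0),H^1)$, so $w\in C([0,t_0],H^1)$. The function $\Psi_1=U+w$ satisfies \eqref{sense}. As $\theta H=f+\theta D$, it has the form \eqref{ansatz} with
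$$r=w+it(1+h)+(1-\theta)D.$$
The factor $1-\theta$ vanishes on $J$ and is bounded together with its derivative. By \eqref{D} and dominated convergence, $(1-\theta)D$ belongs to $C([0,t_0],H^1)$, and hence so does $r$. Estimates \eqref{D} and \eqref{sup} give $|r|\le Ct$, which is \eqref{rbound} once $t_0$ is small.

Next, $\re\Psi_1\ge\frac9{10}P$. By \eqref{P} this is at least $\frac12(\sqrt t+\alpha|\sigma|)$ on $J$ and at least $\frac15$ elsewhere, which implies \eqref{lower}. Lastly, $\Psi_1(0,0)=f(0)=0$, and $(f,D,h,w)\to(1,0,-1,0)$ as $|\sigma|\to\infty$, so that $\Psi_1\to1-it$. \qed

\section{Proof of Theorems \ref{thm:line} and \ref{thm:pol}}\label{sec:ext}

\subsection{Proof of Theorem \ref{thm:line}}
(i) Suppose that such a function exists. By \eqref{dirac} and \eqref{ulow} below, for small $t$ and $\alpha|\sigma|<1$ we have
$$2u'(0^+)\delta_{\sigma=0}=q-Lr,\qquad q=\frac1{\re(H+r)}-\frac1{\re H}-1,\qquad|q|\le\frac2{\sqrt t}.$$
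Fix $\zeta\in C_c^\infty((0,1)\times(-1,1))$ with $\int\zeta(t,0)\,dt=1$, and test against $\zeta(t/\lambda^2,\sigma/\lambda)$ for small $\lambda$. The left side gives $2u'(0^+)\lambda^2$. Since $|r|\le\sqrt t/4$, the right side is at most $c\lambda^2$ in modulus. But $\re u'(0^+)\ge3\alpha/4$ by \eqref{ulow}, a contradiction for large $\alpha$.

\medskip

(ii) We perturb the free evolution of $\alpha|\sigma|$, in the spirit of the treatment of homogeneous data by Cazenave and Weissler \cite{CW}. Define a smooth even function $\ell$ by
$$\ell''(x)=\pi^{-1/2}e^{i(x^2-\pi)/4},\qquad\ell'(0)=0,\qquad\ell(0)=2i\ell''(0).$$
Then $\ell-x\ell'=2i\ell''$, since both sides have derivative $-x\ell''$. So $H_0=\alpha\sqrt t\,\ell(\sigma/\sqrt t)$ satisfies $LH_0=0$ on the whole line. By Fresnel's integral, $\ell'$ is bounded and tends to $1$ at $+\infty$. Integrating $(\ell/x)'=-2i\ell''/x^2$ gives
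$$\ell(x)-x=x\int_x^\infty\frac{2i\ell''(z)}{z^2}\,dz,\qquad x>0.$$
The computation of \S\ref{sub:H}, with $v=2i\ell''$ and without the term $1/\re u$, shows that $D_0=H_0-\alpha|\sigma|$ satisfies \eqref{D}.

The last formula also gives $\re\ell(x)\ge x-\frac54$. On $[0,2]$ we have $\re\ell''>0$, hence $\re\ell\ge\re\ell(0)=\sqrt{2/\pi}>\frac34$. Together these yield $\re\ell(x)\ge\frac14(1+|x|)$ on $\R$.

Now put
$$U=H_0+g-it=f+D_0-it,\qquad P=\re U,\qquad R=\frac1P-1-g'',$$
and define $N$ and $A$ from $P$ and $R$ as before. A fixed point $w$ of $A$ gives a solution $\Psi_1=U+w$ of \eqref{eq} on the whole line. For small $t$,
\begin{align*}
&P\ge\tfrac\alpha4(\sqrt t+|\sigma|),\quad|\ds P|\le c\alpha&&\text{on }J,\\
&P\ge\tfrac14,\quad|P-1|+|\ds P|\le C/|\sigma|&&\text{on }\R\setminus J.
\end{align*}
Thus $\|R\|_{L^2}\le c\alpha^{-1}t^{-1/4}+C$ and $\|\ds R\|_{L^2}\le c\alpha^{-1}t^{-3/4}+C$. For $t_0$ small in terms of $\alpha$ and $\varphi$, it follows that
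$$P\ge\frac{\alpha\sqrt t}4,\qquad\frac{|\ds P|}{P^3}\le\frac c{\alpha^2t^{3/2}},\qquad[R]_{-1/4}+[\ds R]_{-3/4}\le\frac c\alpha.$$
On $B_{3/4}(1,1)$ we have $|w|\le\sqrt t\le P/10$ when $\alpha\ge40$. So \eqref{duh} and \eqref{N} give
$$[A(w)]_{3/4}+[\ds A(w)]_{1/4}\le\frac c\alpha,\qquad[A(w)-A(\tilde w)]_{3/4}\le\frac c{\alpha^2}[w-\tilde w]_{3/4}.$$
For large $\alpha$ we obtain a fixed point $w\in C([0,t_0],H^1)$.

The bounds \eqref{lower} follow from $\re\Psi_1\ge P-\sqrt t\ge\frac9{10}P$. The form \eqref{ansatz} holds with $r=w+D_0-\theta D$. Both $D$ and $D_0$ can be written as $\sqrt t\,d(\sigma/\sqrt t)$ with $d\in H^1(\R)$, so $r\in C([0,t_0],H^1)$ and $|r|\le C\sqrt t$. The value at $(0,0)$ and the limit at infinity are found as in \S\ref{sub:end}. \qed

\subsection{Proof of Theorem \ref{thm:pol}}
The Lipschitz constant is now $|\omega|/t$ with $\omega$ arbitrary, so here we do use dispersion, as in \cite{BFM}. The estimates of \S\ref{sub:H} hold unchanged. Let $U=\theta H=f+\theta D$ and $P=\re U$. Then $|\ds U|\le C$, and \eqref{P} holds for small $t_0$. The equation to solve is $Lr=N(r)+R$, where now
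\begin{align*}
N(r)&=\omega\Big(r+\frac1{\overline U}-\frac1{\overline U+\overline r}\Big),\\
R&=\omega\Big(U-\frac1{\overline U}+\frac\theta{\overline H}\Big)-2\theta'\ds H-\theta''H.
\end{align*}
On $J$ we have $R=\omega H$. Outside $J$ we have $|U-1|+|\ds U|\le C/|\sigma|$ and $|\theta^{(k)}|\le C|\sigma|^{-k-1}$ for $k\le3$, while $|\ds^2H|\le C/\sqrt t$ because $u''=-v'/x$. Hence $|R|+\sqrt t\,|\ds R|\le C/|\sigma|$ there, and
$$[R]_0+[\ds R]_{-1/2}\le C.$$
Set $W=1+P^{-2}$. As in \eqref{N}, for $|r|,|\tilde r|\le P/10$,
$$|N(r)-N(\tilde r)|\le\tfrac54|\omega|W|r-\tilde r|,\qquad|\ds N(r)|\le\tfrac54|\omega|W\big(|\ds r|+Ct^{-1/2}|r|\big).$$

We claim that, for $\beta\in\{\frac12,1\}$,
$$|F|\le W|G|\quad\Longrightarrow\quad[\I F]_\beta\le c(\alpha^{-1/2}+t_0)[G]_\beta.$$
Indeed, by \eqref{P} we can write $F=F_1+F_2$ with $|F_1|\le(\sqrt t+\frac34\alpha|\sigma|)^{-2}|G|$ and $|F_2|\le17|G|$. The term $F_2$ is handled by \eqref{duh}. By the Cauchy--Schwarz inequality, $\|F_1(s)\|_{L^1}\le c\alpha^{-1/2}s^{\beta-3/4}[G]_\beta$. Expanding the square and using $\|e^{is\ds^2}\|_{L^1\to L^\infty}\le|s|^{-1/2}$, as in the usual $TT^*$ argument, we get
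$$\|\I F_1(t)\|_{L^2}^2\le\int_0^t\!\!\int_0^t\frac{\|F_1(s)\|_{L^1}\|F_1(s')\|_{L^1}}{|s-s'|^{1/2}}\,ds\,ds'\le\frac c\alpha\,t^{2\beta}[G]_\beta^2,$$
and the claim follows.

Take $\alpha$ large and $t_0$ small. On $B_1(M_0,M_1)$, the map $A(r)=\I(N(r)+R)$ then has Lipschitz constant at most $\frac12$, and
$$[A(r)]_1\le\tfrac12M_0+C,\qquad[\ds A(r)]_{1/2}\le\tfrac12M_1+C(M_0+1),$$
provided that $|r|\le P/10$ on this set. We choose $M_0$ and then $M_1$ so that the set is stable. We then reduce $t_0$ so that \eqref{sup} gives $|r|\le Ct^{3/4}\le P/10$. The fixed point belongs to $C([0,t_0],H^1)$, and $|\Psi_1|\ge\frac9{10}P$. The remaining assertions follow as in \S\ref{sub:end}. \qed

\section{Estimates on the profile and the proof of Lemma \ref{lem}}\label{sec:est}

\subsection{Estimates on $H$}\label{sub:H}
Since $|v(z)-1|\le\frac12z^2\||x|^{-1}v'\|_{L^\infty}$, splitting the integral at $z=1$ and using \eqref{v} gives $\int_0^\infty|v-1|z^{-2}dz\le\alpha/4$. So by \eqref{u},
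\begin{equation}\label{ulow}
\re u(x)\ge1+\tfrac34\alpha|x|,\qquad\re H\ge\sqrt t+\tfrac34\alpha|\sigma|.
\end{equation}
For $x>0$ let $d(x)=u(x)-\alpha x$. Again by \eqref{u},
$$d(x)=x\int_x^\infty\frac{v(z)}{z^2}\,dz,\qquad xd'=d-v.$$
As $v$ is bounded, $|d|\le C$ and $|d'|\le C/x$. We now insert $v=-2i(v'/z+1/\re u)$, which is the equation in \eqref{v}, and integrate by parts:
$$\frac{d(x)}x=\frac{2iv(x)}{x^3}-2i\int_x^\infty\Big(\frac{3v(z)}{z^4}+\frac1{z^2\re u(z)}\Big)dz.$$
By \eqref{ulow} this is $O(x^{-2})$ for $x\ge1$. Therefore $|d|+|d'|\le C/x$ for all $x>0$. Since $D=\sqrt t\,d(|\sigma|/\sqrt t)$, we have proved \eqref{D}.

\subsection{Estimates on $P$ and $R$}
The derivative $\ds P=\re\ds H+g'$ is bounded because $u$ is Lipschitz. On $J$ we have $P=\re H$. Outside $J$ we have $f\ge\frac12$, so $P=f+\re D\ge\frac12-Ct$. With \eqref{ulow} this gives \eqref{P} for small $t_0$.

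The function $R(t)$ is locally Lipschitz on $\R$ and vanishes on $J$. Outside $J$, the formula for $\chi$ gives
$$R=\Big(\frac1{\alpha|\sigma|\re H}-\frac1{fP}\Big)\re D-ith''.$$
In this region $\alpha|\sigma|$, $\re H$, $f$ and $P$ are all at least $\frac14$ and have bounded derivatives. So the bracket is bounded together with its derivative, and \eqref{D} yields
$$|R|\le\frac{Ct}{|\sigma|}+t|h''|,\qquad|\ds R|\le\frac{C\sqrt t}{|\sigma|}+t|h'''|.$$
Taking $L^2$ norms over $\R\setminus J$ proves \eqref{R}. \qed

\end{document}
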